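\documentclass[a4paper, 12pt, oneside, reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, eucal, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\End}{End}

\title{Groups of convex bodies via pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B45; Secondary 52A20, 39A70}
\keywords{Convex bodies, valuations, McMullen polynomiality}

\begin{document}

\begin{abstract}
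We give a short proof of Hepworth's theorem that the topological abelian
group of convex bodies is graded, with a copy of $\bbZ$ in degree zero
and a real topological vector space in each positive degree.
Polynomiality under dilation comes from cutting a pyramid once, parallel
to its base, so that neither triangulations nor the general
inclusion--exclusion principle are needed. The highest difference of the
dilation action then supplies both the top summand and its scalar
multiplication, and the other summands follow by induction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Valuations}
Throughout, $V$ is a real vector space of finite dimension $d$, and
$\K(V)$ is the space of its \emph{convex bodies}, or nonempty compact
convex subsets, with the Hausdorff metric. A \emph{valuation} is a map
$\varphi$ from $\K(V)$ to an abelian group such that
\begin{equation}\label{valuation}
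  \varphi(B\cup C)+\varphi(B\cap C)=\varphi(B)+\varphi(C)
\end{equation}
for all convex bodies $B,C$ with convex union.
Hepworth~\cite{Hepworth} proved three theorems about continuous
valuations with values in a Hausdorff topological abelian group, or
\emph{HTAG}. Our purpose is to give them a simpler proof. The first
says that, apart from a constant, the translation-invariant ones all
come from vector spaces.

\begin{theorema}[Hepworth]
Let $\varphi$ be a continuous translation-invariant valuation from
$\K(V)$ to an HTAG $A$, and put $c=\varphi(\{0\})$. There are a Hausdorff
real topological vector space $\mathcal V$, a continuous
translation-invariant valuation $f\colon\K(V)\to\mathcal V$ and a
continuous homomorphism $g\colon\mathcal V\to A$ with
$\varphi-c=g\circ f$.
\end{theorema}

\subsection*{Groups of convex bodies}
For a group $G$ of affine transformations of $V$, the \emph{group of
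convex bodies} $\CB(V,G)$ is the HTAG that receives the universal
continuous $G$-invariant valuation $\Phi\colon\K(V)\to\CB(V,G)$; see
section~\ref{section-groups}. The main theorem of~\cite{Hepworth}
describes its structure.

\begin{theoremb}[Hepworth]
Suppose that $G$ contains every translation of $V$. Then $\CB(V,G)$
splits as a direct sum of HTAGs
\[
  \CB(V,G)=\CB_0(V,G)\oplus\cdots\oplus\CB_d(V,G),
\]
the components $\Phi_i\colon\K(V)\to\CB_i(V,G)$ of $\Phi$ are continuous
$G$-invariant valuations, and the following hold.
\begin{enumerate}
\item $\CB_0(V,G)$ is isomorphic to the discrete group $\bbZ$, and
$\Phi_0(X)$ generates it for every $X\in\K(V)$.
\item For $1\leqslant i\leqslant d$, the HTAG $\CB_i(V,G)$ underlies a
real topological vector space in which
$\Phi_i(\lambda X)=\lambda^i\Phi_i(X)$ for all $\lambda\geqslant0$ and
$X\in\K(V)$.
\end{enumerate}
\end{theoremb}

\subsection*{McMullen polynomiality}
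The third theorem extends McMullen's polynomial
expansion~\cite{McMullen} from vector spaces to groups.

\begin{theoremc}[Hepworth]
Let $\varphi\colon\K(V)\to A$ be as in Theorem~A, and let $X$ be a convex
body of dimension at most $n$. There is exactly one choice of an element
$f_0\in A$ and continuous additive maps
$f_1,\ldots,f_n\colon[0,\infty)\to A$ for which
\[
  \varphi(\lambda X)=f_0+f_1(\lambda)+f_2(\lambda^2)+\cdots+f_n(\lambda^n)
  \qquad(\lambda\geqslant0).
\]
\end{theoremc}

In~\cite{Hepworth} a version of Theorem~C with parameters is a step
towards Theorem~B. Here Theorem~B is proved directly, and Theorem~C is a
corollary. The proof rests on two identities.

The first is geometric. If $Q$ is a pyramid with apex $0$ and base $F$,
then $(a+b)Q$ consists of the smaller pyramid $aQ$ and a frustum, and the
frustum is the Minkowski sum $aF+bQ$. So one use of~\eqref{valuation}
gives
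\begin{equation}\label{frustum}
  \varphi((a+b)Q)-\varphi(aQ)=\varphi(aF+bQ)-\varphi(aF).
\end{equation}
On the right, $a$ dilates only the lower-dimensional body $F$. Induction
on dimension will therefore show that all $(d+1)$-fold differences of
$\lambda\mapsto\varphi(\lambda X)$ vanish.

The second is algebraic. After a change of variable, the $d$-fold
differences of the dilation action on $\CB(V,G)$ form an additive family
of endomorphisms $E(t)$, and this family satisfies
\begin{equation}\label{multiplicative}
  E(s)E(t)=E(st).
\end{equation}
Thus $E(1)$ is a projection whose image is a real vector space. On its
kernel the action has lower degree, and we can repeat the argument.

\subsection*{Comparison with earlier proofs}
The geometric part of~\cite{Hepworth} follows the classical route, for
which see \cite[section~6.3]{Schneider} and~\cite[section~4]{LM}. One
first reduces from polytopes to simplices, which is usually justified by
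a triangulation and the inclusion--exclusion theorem for valuations on
polytopes~\cite[Theorem~6.2.3]{Schneider}. One then applies Hadwiger's
canonical simplex decomposition~\cite[section~1.2.6]{Hadwiger}, with its
$d+1$ pieces and $d$ overlaps. For integer dilations there are short
alternatives to that decomposition, due to Sam~\cite{Sam} for lattice
point counts and to Jochemko and Sanyal~\cite{JS} for group-valued
valuations on polytopes, but both still begin with a dissection into
simplices. Our argument involves no simplices, and never needs more than
the two-set relation~\eqref{valuation}.

The algebraic part of~\cite{Hepworth} proves that polynomial expansions
exist, are unique, and depend continuously on parameters. It then expands
the dilation map and compares coefficients to obtain a system of
orthogonal idempotents and the scalar multiplications. All of this is
replaced by Proposition~\ref{splitting}. We do not use the structure
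theorem for the polytope algebra~\cite{McMullenPolytope}, or any other
theorem about valuations.

Several ingredients are borrowed, although we include their proofs.
Recognising polynomials by their differences goes back to
Fr\'echet~\cite{Frechet}, and additivity of the highest difference is
standard~\cite{Djokovic}. From~\cite{Hepworth} we take the transfer of
real factors between the arguments of a multiadditive map
(Proposition~3.7 there), the induction through the valuations
$Z\mapsto\varphi(Z+Y)$ (Theorem~4.1), the mapping space argument for
continuity (Example~5.4), and the treatment of degree zero and of
Theorem~A. Defining scalars by stretching one factor of a product is
familiar from the theory of polytope
groups~\cite{JT,McMullenPolytope}, and slicing a pyramid into dilates of
its base is familiar from Ehrhart theory~\cite[Chapter~2]{BR}. What we
contribute is the use of~\eqref{frustum} and the direct derivation
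of~\eqref{multiplicative}; we do not know of an earlier proof along these
lines.

\subsection*{Outline of the paper}
Section~\ref{section-TAG} lists the general topology that we assume.
Sections~\ref{section-actions} and~\ref{section-McMullen}, which are
independent of each other, contain the algebraic and geometric arguments.
Section~\ref{section-groups} sets up the dilation action on $\CB(V,G)$,
and section~\ref{section-structure} deduces the three theorems.

\section{Topological abelian groups}\label{section-TAG}

Finite direct sums of HTAGs carry the product topology, and $\End(M)$
denotes the ring of continuous endomorphisms of an HTAG $M$. We use three
standard facts.
\begin{enumerate}
\item[(T1)] If $e\in\End(M)$ is idempotent, then $M=\ker e\oplus eM$ as
HTAGs, by way of the map $x\mapsto(x-ex,ex)$.
\item[(T2)] The continuous maps $[0,\infty)\to M$ form an HTAG $\C(M)$
under pointwise addition and the compact-open topology. For any space
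$Y$, a map $Y\to\C(M)$ is continuous exactly when the associated map
$[0,\infty)\times Y\to M$ is continuous~\cite[Theorem~46.11]{Munkres}.
\item[(T3)] Each space $Y$ has a \emph{free HTAG} $\bbZ Y$. It comes with
a continuous map $Y\to\bbZ Y$, $y\mapsto[y]$, along which each continuous
map from $Y$ to an HTAG extends to a unique continuous homomorphism.
(Take the free topological abelian group of~\cite[section~1]{Thomas}
modulo the closure of $0$.)
\end{enumerate}
The last of these serves only to define $\CB(V,G)$.

\section{Polynomial actions on abelian groups}\label{section-actions}

In this section we show that a polynomial action by dilations forces a
grading. For a function $f$ from $[0,\infty)$ to an abelian group, and
for $u\geqslant0$, put $\Delta_uf(a)=f(a+u)-f(a)$. These operators
commute, and expanding both sides shows that
\begin{equation}\label{delta}
  \Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v.
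\end{equation}
They lower the degree of a real polynomial, and
$\Delta_{u_1}\cdots\Delta_{u_n}$ sends $\lambda\mapsto\lambda^n$ to the
constant $n!\,u_1\cdots u_n$.

\begin{definition}
A function $f$ as above has \emph{degree at most $n$} if
$\Delta_{u_0}\cdots\Delta_{u_n}f=0$ for all $u_0,\ldots,u_n\geqslant0$,
or equivalently, if all its $n$-fold differences are constant.
An \emph{action} on an HTAG $M$ is a function
$D\colon[0,\infty)\to\End(M)$, $\lambda\mapsto D_\lambda$, such that
$D_1=1$, $D_\lambda D_\mu=D_{\lambda\mu}$, and
$(\lambda,x)\mapsto D_\lambda x$ is continuous.
\end{definition}

\begin{proposition}[Splitting a polynomial action]\label{splitting}
Let $D$ be an action of degree at most $n$ on an HTAG $M$. Then
$M=M_0\oplus\cdots\oplus M_n$ as HTAGs, where every $D_\lambda$ is the
identity on $M_0$, and each $M_i$ with $i\geqslant1$ underlies a real
topological vector space on which $D_\lambda$ is multiplication by
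$\lambda^i$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$ then $D_\lambda=D_1=1$ for all
$\lambda$. Let $n\geqslant1$ and $u=(u_1,\ldots,u_n)\in[0,\infty)^n$. The
function $\Delta_{u_1}\cdots\Delta_{u_n}D$ is constant, and evaluation at
$0$ shows that its value is
\[
  T(u)=\sum_{S\subseteq\{1,\ldots,n\}}(-1)^{n-|S|}D_{\sum_{j\in S}u_j}.
\]
Hence $T(u)x$ is continuous in $(u,x)$, and
$D_\lambda T(u)=T(\lambda u)=T(u)D_\lambda$.

By~\eqref{delta} and the bound on the degree, $T$ is additive in each
argument. So for positive integers $p,q$,
\[
  T(\ldots,\tfrac pq v,\ldots,w,\ldots)
  =pq\,T(\ldots,\tfrac vq,\ldots,\tfrac wq,\ldots)
  =T(\ldots,v,\ldots,\tfrac pq w,\ldots).
\]
By continuity and the Hausdorff property, any real factor $r\geqslant0$
can be moved between arguments in the same way. Thus
$T(u)=T(u_1\cdots u_n,1,\ldots,1)$. For $t\geqslant0$ define
\[
  E(\pm t)=\pm T(t/n!,1,\ldots,1).
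\]
Then $E\colon\bbR\to\End(M)$ is additive, $E(t)x$ is continuous in
$(t,x)$, and our identities become
\[
  T(u)=E(n!\,u_1\cdots u_n),\qquad
  D_\lambda E(t)=E(\lambda^nt)=E(t)D_\lambda.
\]
Now apply $\Delta_{u_1}\cdots\Delta_{u_n}$, in the variable $\lambda$, to
the equation $D_\lambda E(t)=E(\lambda^nt)$. The result is
\[
  E(n!\,u_1\cdots u_n)\,E(t)=E(n!\,u_1\cdots u_n\,t).
\]
This is~\eqref{multiplicative} for $s\geqslant0$, and changing signs
gives it for all $s$.

It follows that $e=E(1)$ is idempotent, and that $t\cdot x=E(t)x$ makes
$M_n=eM$ a real topological vector space. For $x\in M_n$ we have
$D_\lambda x=D_\lambda E(1)x=\lambda^n\cdot x$. By (T1),
$M=\ker e\oplus M_n$. The $D_\lambda$ commute with $e$, so they restrict
to an action on $\ker e$. This action has degree at most $n-1$, because
$T(u)=T(u)e$ vanishes on $\ker e$. The inductive hypothesis now splits
$\ker e$ as $M_0\oplus\cdots\oplus M_{n-1}$.
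\end{proof}

\section{McMullen polynomiality from pyramids}\label{section-McMullen}

This section contains all of the geometry. Its goal is the following
bound.

\begin{theorem}\label{degree}
Let $\varphi$ be a continuous translation-invariant valuation from
$\K(V)$ to an HTAG $A$. For every $X\in\K(V)$, the function
$f_X(\lambda)=\varphi(\lambda X)$ has degree at most $d=\dim V$.
\end{theorem}

We first recall two textbook facts, with their proofs.

\begin{lemma}\label{standard}
\leavevmode
\begin{enumerate}
\item For $\varphi$ as above and $Y\in\K(V)$, the map
$Z\mapsto\varphi(Z+Y)$ is again a continuous translation-invariant
valuation.
\item A convex body $X$ containing $0$ is a limit of convex bodies of the
form $\{x\in V\mid\ell_1(x),\ldots,\ell_m(x)\leqslant1\}$, where the
$\ell_j$ are linear functionals.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding $Y$ commutes with translations and unions, and does not
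increase Hausdorff distances. It remains to see that
$(B+Y)\cap(C+Y)=(B\cap C)+Y$ when $B,C,B\cup C\in\K(V)$. If $x$ lies in
the left side, then the convex set $(x-Y)\cap(B\cup C)$ meets both of the
closed sets $B$ and $C$. Being connected, it meets $B\cap C$, so $x$ lies
in the right side. The other inclusion is clear.

(2) Let $S$ be the compact set of points at distance exactly
$\varepsilon>0$ from $X$. Since $0\in X$, strict separation gives for
each $y\in S$ a linear functional $\ell$ with $\ell\leqslant1$ on $X$ and
$\ell(y)>1$. Finitely many of the open sets $\{\ell>1\}$ cover $S$. The
complement of their union is closed and convex, contains $X$ and misses
$S$, so it lies within distance $\varepsilon$ of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
We use induction on $d$, for all $\varphi$ at once. If $d=0$ then $f_X$
is constant. Let $d\geqslant1$, and call $X$ \emph{good} if $f_X$ has
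degree at most $d$. Translates of good bodies are good. So are limits of
good bodies, because $\Delta_{u_0}\cdots\Delta_{u_d}f_X(a)$ is continuous
in $X$ and $A$ is Hausdorff. By Lemma~\ref{standard}(2), it is therefore
enough to treat convex bodies of the form
\begin{equation}\label{form}
  X=\{x\in\Gamma\mid\ell_1(x),\ldots,\ell_m(x)\leqslant1\},
\end{equation}
where $m\geqslant1$ and $\Gamma\subseteq V$ is a closed convex cone with
apex $0$, possibly $V$ itself.

If $m\geqslant2$, cut $X$ into
\[
  X_1=X\cap\{\ell_1\leqslant\ell_2\}
  \quad\text{and}\quad
  X_2=X\cap\{\ell_2\leqslant\ell_1\}.
\]
Then $f_X=f_{X_1}+f_{X_2}-f_{X_1\cap X_2}$ by~\eqref{valuation}. The
condition $\ell_1\leqslant\ell_2$ can be absorbed into the cone, and it
makes the condition $\ell_1\leqslant1$ redundant. The same holds with the
indices exchanged. So each of $X_1$, $X_2$ and $X_1\cap X_2$ is a convex
body of the form~\eqref{form} with $m-1$ functionals. Repeating this, we
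are reduced to a convex body
\[
  Q=\{x\in\Gamma\mid\ell(x)\leqslant1\}.
\]

If $\Gamma=\{0\}$ then $f_Q$ is constant, so suppose otherwise. As $Q$ is
bounded, $\ell$ is positive on $\Gamma\setminus\{0\}$. Thus $Q$ is the
pyramid $\bigcup_{0\leqslant t\leqslant1}tF$ over the convex body
$F=Q\cap\{\ell=1\}$. Convexity gives $aF+tF=(a+t)F$ for $a,t\geqslant0$,
so for $a,b\geqslant0$ we have
\[
  aQ=\bigcup_{0\leqslant t\leqslant a}tF,
  \qquad
  aF+bQ=\bigcup_{a\leqslant t\leqslant a+b}tF.
\]
These two convex bodies have union $(a+b)Q$. Since $\ell=t$ on $tF$,
their intersection is $aF$. This proves~\eqref{frustum}, which we rewrite
as
\[
  \Delta_bf_Q(a)=\psi(aF),
  \qquad\text{where}\quad
  \psi(Z)=\varphi(Z+bQ)-\varphi(Z).
\]
For fixed $b$, the map $\psi$ is a continuous translation-invariant
valuation by Lemma~\ref{standard}(1). A translate of $F$ lies in
$\ker\ell$, which has dimension $d-1$. The inductive hypothesis, applied
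to $\psi$ on $\K(\ker\ell)$, shows that $\Delta_bf_Q$ has degree at most
$d-1$. This holds for every $b\geqslant0$, so $Q$ is good.
\end{proof}

\section{Groups of convex bodies}\label{section-groups}

We now recall Hepworth's group and put Theorem~\ref{degree} into the form
required by Proposition~\ref{splitting}.

\begin{definition}[{\cite[Definition~5.1]{Hepworth}}]
Let $G$ be a group of affine transformations of $V$. Let $N$ be the
smallest closed subgroup of $\bbZ\K(V)$ that contains $[gX]-[X]$ and
$[B\cup C]+[B\cap C]-[B]-[C]$ whenever $g\in G$ and
$X,B,C,B\cup C\in\K(V)$. Set $\CB(V,G)=\bbZ\K(V)/N$, and write $\Phi(X)$
for the class of $[X]$.
\end{definition}

Since $N$ is closed, $\CB(V,G)$ is an HTAG, and $\Phi$ is a continuous
$G$-invariant valuation by construction. A continuous homomorphism into
an HTAG has closed kernel, so (T3) gives the \emph{universal property}:
each continuous $G$-invariant valuation $\varphi$ with values in an HTAG
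equals $\bar\varphi\circ\Phi$ for a unique continuous homomorphism
$\bar\varphi$. In particular, an identity between continuous
homomorphisms from $\CB(V,G)$ to an HTAG may be checked on the elements
$\Phi(X)$.

\begin{lemma}[The dilation action]\label{dilation}
If $G$ contains every translation, then $M=\CB(V,G)$ has an action $D$ of
degree at most $d$ such that $D_\lambda\Phi(X)=\Phi(\lambda X)$.
\end{lemma}

\begin{proof}
For each $\lambda\geqslant0$ the map $X\mapsto\Phi(\lambda X)$ is a
valuation. It is $G$-invariant because
$\lambda\,g(X)=g(\lambda X)+(\lambda-1)g(0)$ is a translate of
$g(\lambda X)$. Moreover $\Phi(\lambda X)$ is continuous in
$(\lambda,X)$. So by (T2) these maps together form a continuous
$G$-invariant valuation $\K(V)\to\C(M)$, and this induces a continuous
homomorphism $M\to\C(M)$. Write it as
$x\mapsto(\lambda\mapsto D_\lambda x)$. By (T2) again, $D_\lambda x$ is
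continuous in $(\lambda,x)$. Finally, the identities
\[
  D_1=1,\qquad D_\lambda D_\mu=D_{\lambda\mu},\qquad
  (\Delta_{u_0}\cdots\Delta_{u_d}D)(\lambda)=0
\]
may be checked on the elements $\Phi(X)$. There the first two are clear,
and the third is Theorem~\ref{degree} for $\varphi=\Phi$.
\end{proof}

\section{The structure of the convex body groups}\label{section-structure}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~B]
Apply Proposition~\ref{splitting} to the action of Lemma~\ref{dilation},
and call the summands $\CB_i(V,G)$. The projections onto them are
continuous homomorphisms, so the components $\Phi_i$ are continuous
$G$-invariant valuations. We have
\begin{equation}\label{expansion}
  \Phi(\lambda X)=D_\lambda\Phi(X)
  =\Phi_0(X)+\lambda\Phi_1(X)+\cdots+\lambda^d\Phi_d(X),
\end{equation}
and taking components proves~(2).

Setting $\lambda=0$ in~\eqref{expansion} shows that $\Phi_0(X)$ equals
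$p=\Phi(\{0\})$ for every $X$. The constant valuation $1$ induces a
continuous homomorphism $\chi\colon\CB(V,G)\to\bbZ$ with $\chi(p)=1$. The
projection onto $\CB_0(V,G)$ is the map $x\mapsto\chi(x)p$, since the two
agree on every $\Phi(X)$. So $\chi$ and $k\mapsto kp$ are mutually
inverse continuous isomorphisms between $\CB_0(V,G)$ and $\bbZ$, which
proves~(1).
\end{proof}

In the last two proofs, $G$ is the group of translations.

\begin{proof}[Proof of Theorem~A]
Take $\mathcal V=\bigoplus_{i=1}^d\CB_i(V,G)$ and
$f=\Phi_1+\cdots+\Phi_d=\Phi-p$, and let $g$ be the restriction of
$\bar\varphi$ to $\mathcal V$. Then
$g\circ f=\varphi-\bar\varphi(p)=\varphi-c$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Translate $X$ so that it contains $0$, and replace $V$ by the span of
$X$, so that $d\leqslant n$. Applying $\bar\varphi$ to~\eqref{expansion}
gives the expansion, with $f_0=\bar\varphi(p)$, with
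$f_i(t)=\bar\varphi(t\,\Phi_i(X))$ for $1\leqslant i\leqslant d$, and
with $f_i=0$ for $i>d$.

For uniqueness, take any such expansion with $n\geqslant1$, and extend
$f_1,\ldots,f_n$ additively to $\bbR$. For $t\geqslant0$ the operator
$\Delta_{t/n!}\Delta_1^{n-1}$ sends the expansion to the constant
$f_n(t)$, so $f_n$ is determined. Subtracting $f_n(\lambda^n)$ and
repeating determines $f_{n-1},\ldots,f_1$ in turn, and what remains is
$f_0$.
\end{proof}

\end{document}
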